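\documentclass[10pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
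\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Bifun}{Bifun}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Bor}{Bor}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\uOp}{\underline{\mathrm{Op}}}
\newcommand{\uCAlg}{\underline{\mathrm{CAlg}}}
\newcommand{\uwInd}{\underline{\mathrm{wIndSys}}}
\newcommand{\aEuni}{aE\mathrm{uni}}

\begin{document}
\title{On tensor products of $\cN_\infty$-operads and cartesian lifts of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stewart's theorem, conjectured for indexing systems by Blumberg and Hill, that Boardman-Vogt tensor products of almost essentially unital weak $\cN_\infty$-operads are computed by joins. The proof works over any atomic orbital $\infty$-category and takes place in categories of spans.

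An Eckmann-Hilton computation shows that the norm maps of $I$-commutative algebras are cartesian morphisms. Cartesian morphisms compose, and this accounts for the join. Finally, where norms have cartesian lifts, every object has a unique commutative algebra structure, which we write down by three transports. No equivariant semiadditivity, free algebras, or idempotent algebras are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
This article is about pairs of equivariant commutative algebra structures which interchange. For a finite group $G$, one such structure is governed by an operad $\cN_{I\infty}$, where $I$ is the category of maps of finite $G$-sets along which norms may be taken. An interchanging pair is governed by a Boardman-Vogt tensor product. Blumberg and Hill \cite[Conj.~6.27]{BH} predicted that a pair carries exactly the composites of the norms of its two members.

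\begin{conjecture*}[Blumberg-Hill]
For indexing categories $I$ and $J$, the operad $\cN_{I\infty}\otimes\cN_{J\infty}$ is equivalent to $\cN_{I\vee J\infty}$.
\end{conjecture*}

Stewart \cite[Thm.~F]{Tensor} proved this for the $\infty$-categorical tensor product, and extended it to almost essentially unital weak indexing categories over an atomic orbital $\infty$-category. We reprove that theorem in the same generality. Our argument follows a single property of an operad, the existence of cartesian lifts of norm maps, through three steps.
\begin{enumerate}[label=(\Roman*)]
\item The operad of $I$-commutative algebras has cartesian lifts of the maps in $I$.
\item An operad with such lifts for $I$ and for $J$ has them for $I\vee J$.
\item In an operad with such lifts for $K$, each object is uniquely a $K$-commutative algebra.
\end{enumerate}
Step (I) is a two-line calculation with a diagonal, and step (II) is immediate. Step (III) contains all of the homotopy coherence, and we deal with it by a formula.

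\subsection*{Background and motivation}
Tensor products of ordinary commutative rings are coproducts. In operadic terms, an operation $(R_1,\dots,R_n)\to R$ is the same as a tuple of maps $R_i\to R$. In other words, the multiplication $(R,\dots,R)\to R$ is a \emph{cartesian} morphism over the fold map. This formulation makes sense for norms as well.

Suppose that an operad has such cartesian lifts, and let $x$ be an object. A commutative algebra structure on $x$ should assign to each finite set $S$ the constant $S$-tuple on $x$, functorially in spans. There are two ways to produce this tuple. Cocartesian transport makes it functorial in backward maps, and cartesian transport makes it functorial in forward maps. The problem is to have both at once.

To do so, equip $S$ with a diagram $S\hookrightarrow\overline S\to V$. Restrict $x$ to $V$, take a cartesian lift to $\overline S$, and restrict to $S$. This recipe is functorial on a suitable span category of such diagrams. We will see that forgetting $\overline S$ and $V$ is a localization, so the recipe descends to spans of finite sets.

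\subsection*{Summary of main results}
Let $\FF$ be an ordinary category with finite limits, such as finite $G$-sets. As in \cite{CLL}, a wide subcategory $I\subset\FF$ is \emph{inductible} if it is stable under base change and contains the diagonal $Y\to Y\times_ZY$ of each of its maps $Y\to Z$. We write $\Span_I(\FF)\subset\Span(\FF)$ for the spans whose forward leg is in $I$.

\begin{definition*}
A \emph{preoperad} is a functor $\cA\to\Span(\FF)$ with cocartesian lifts of backward maps; these lifts are called \emph{inert}. It is \emph{$I$-fibered} if the forward maps in $I$ have cartesian lifts, and these are stable under base change.
\end{definition*}

Let $\Alg_{I_1,\dots,I_n}(\cA)$ be the $\infty$-category of functors $\prod_j\Span_{I_j}(\FF)\to\cA$ which lie over the product functor $(X_j)\mapsto\prod_jX_j$ and send tuples of backward maps to inert morphisms. Its objects are $n$ interchanging algebra structures. Step (III) is the following.

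\begin{maintheorem}\label{thm:A}
If $K$ is inductible and $\cA$ is a $K$-fibered preoperad, then evaluation at the terminal object is an equivalence $\ev_*\colon\Alg_K(\cA)\to\cA_*$.
\end{maintheorem}

Combining the three steps gives a statement with no Segal conditions in it. Here $I\vee J$ is the subcategory generated by $I$ and $J$.

\begin{maintheorem}\label{thm:B}
If $I$ and $J$ are inductible and $\cC$ is a preoperad, then precomposition with the product functor $\Span_I(\FF)\times\Span_J(\FF)\to\Span_{I\vee J}(\FF)$ is an equivalence
\[
\Alg_{I\vee J}(\cC)\xrightarrow{\ \sim\ }\Alg_{I,J}(\cC).
\]
\end{maintheorem}

When $\cC$ is a $G$-operad, the two sides are corepresented by $\cN_{I\vee J\infty}$ and $\cN_{I\infty}\otimes\cN_{J\infty}$, so this already proves the conjecture. Passing to slices gives Stewart's theorem in full. Its terms are recalled in \S\ref{sec:operads}.

\begin{maintheorem}[{\cite[Thm.~F]{Tensor}}]\label{thm:C}
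Let $\cT$ be an atomic orbital $\infty$-category.
\begin{enumerate}
\item For almost essentially unital weak indexing categories $I$ and $J$, there is a unique equivalence
\[
\cN_{I\infty}\otimes\cN_{J\infty}\simeq\cN_{\Bor_{c(I)\cap c(J)}(I\vee J)\infty}.
\]
\item The $\cT$-functor $\cN_{(-)\infty}\colon\uwInd_{\cT}^{\aEuni}\to\uOp_{\cT}^{\aEuni}$ is fully faithful, symmetric monoidal, and right $\cT$-adjoint to the arity support $A$.
\item If $I$ and $J$ are almost-unital and $\cC$ is an $I\vee J$-symmetric monoidal $\infty$-category, there is a canonical $I\vee J$-symmetric monoidal equivalence
\[
\uCAlg_I^\otimes\uCAlg_J^\otimes(\cC)\simeq\uCAlg_{I\vee J}^\otimes(\cC).
\]
\end{enumerate}
\end{maintheorem}

\subsection*{Relationship to the literature}
The closest earlier work is \cite{Tensor}. Theorem~\ref{thm:C} is due to Stewart, and so is the plan of finding a property which is closed under joins and forces uniqueness of algebra structures. The property used there is indexed semiadditivity of $\cO$-monoids in $\cT$-spaces. That route constructs cartesian and cocartesian $I$-symmetric monoidal $\infty$-categories and computes the algebras in each. It also uses the conservativity theorem of \cite{EBV}, the semiadditive closure theorem of Cnossen-Lenz-Linskens \cite{CLL}, Wirthm\"uller maps, and idempotent objects. We use none of these. We know of no other proof; the sequel \cite{EHA} builds on \cite{Tensor}.

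Step (I) is a form of the familiar fact that tensor products of commutative algebras are coproducts \cite[Prop.~3.2.4.7]{HA}. For normed versions, see Bachmann-Hoyois \cite[\S8, App.~C]{Norms} and Nardin-Shah \cite[Thm.~5.3.9]{NS}. Our calculation amounts to the triangle identities for the ambidextrous adjunctions between span categories used by Bachmann and Hoyois.

Theorem~\ref{thm:A} is an intrinsic version of the computation of algebras in a cocartesian operad \cite[\S2.4.3]{HA}, \cite[Thm.~B]{Tensor}. It is closely related to the universal property of spans in \cite{CLL} and to the gluing theorem of Liu-Zheng \cite{LZ}. The first of our two auxiliary span categories is a variant of the category of finite pointed $\cT$-sets of \cite{NS}, which was compared with spans by Barkan-Haugseng-Steinebrunner \cite{BHS}. Descent along a localization of span categories appears in \cite[\S4]{CHLL} and \cite{CLL2}, and Lemma~\ref{lem:loc} is modelled on the criteria of \cite{CHLL}. What we add is the reduction to cartesian lifts and the proof of Theorem~\ref{thm:A} by the three transports above.

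\subsection*{Notation and conventions}
Beyond the definitions of span categories and equivariant operads, we use the following standard facts from \cite{HTT}.
\begin{itemize}
\item Cartesian and cocartesian morphisms satisfy cancellation \cite[Prop.~2.4.1.7]{HTT}.
\item Right Kan extensions are computed by limits over comma categories. Restricting a diagram along a left adjoint does not change its limit \cite[Thm.~4.1.3.1]{HTT}.
\item Transport is functorial \cite[Prop.~4.3.2.15]{HTT}. Let $p\colon\cA\to\cB$ be a functor and $\tau\colon\phi\Rightarrow\psi$ a transformation of functors $\cD\to\cB$ whose components admit $p$-cocartesian lifts. Then each lift $x\colon\cD\to\cA$ of $\phi$ has a pointwise cocartesian transformation $x\Rightarrow\tau_!x$ over $\tau$, and this is cocartesian for $\Fun(\cD,p)$. We write $\tau^!y\Rightarrow y$ for the dual construction.
\end{itemize}
We denote an operad and its total $\infty$-category by the same letter. Except when discussing $\cT$-operads, $\FF$ is an arbitrary ordinary category with finite limits and $I,J,K\subset\FF$ are inductible.

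\section{Spans and $I$-fibered preoperads}
We start in \S\ref{sec:spans} and \S\ref{sec:operads} by recalling spans, preoperads, and $\cT$-operads. In \S\ref{sec:fibered} we introduce $I$-fibered preoperads and carry out step (II). In \S\ref{sec:loc} we prove the localization lemma needed for step (III).

\subsection{Recollections on spans and preoperads}\label{sec:spans}
An \emph{adequate triple} is a category $\cX$ with wide subcategories $\cX^b$ and $\cX^f$ of \emph{backward} and \emph{forward} maps, containing the isomorphisms, such that maps of either class have base changes along maps of the other, again in the same class. Its span category $\Span(\cX)$ has morphisms $x\leftarrow r\to x'$ with left leg backward and right leg forward \cite{Barwick,HHLN}. The subcategories $(\cX^b)^{\op}$ and $\cX^f$ form a factorization system on it, and exchanging the two classes gives $\Span(\cX)^{\op}$.

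The construction $\Span$ preserves products and is functorial in maps of triples, meaning functors which preserve both classes and these base changes. In particular, the product in $\FF$ makes $\Span(\FF)$ symmetric monoidal.

\begin{observation}\label{obs:nat}
Let $\tau\colon\phi\to\psi$ be a transformation between maps of triples $\cX\to\cY$. Suppose its components are forward and its naturality squares at backward maps are pullbacks. Applying $\Span$ to $\cX\times[1]\to\cY$ gives a transformation $\Span(\phi)\Rightarrow\Span(\psi)$. Dually, if the components are backward and the squares at forward maps are pullbacks, we get $\Span(\psi)\Rightarrow\Span(\phi)$.
\end{observation}

An inductible subcategory $I$ is closed under products of maps, so the product restricts to $\Span_I(\FF)$. It is also \emph{left cancellable}: if $g$ and $gf$ lie in $I$, so does $f$. Indeed, $f$ is its graph, which is a base change of the diagonal of $g$, followed by a base change of $gf$.

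Let $p\colon\cA\to\Span(\FF)$ be a preoperad. For $g\colon Z'\to Z$ and $z\in\cA_Z$, we write $z\to g^*z$ for the inert lift. A morphism is \emph{active} if it lies over a forward map, and every morphism factors uniquely as an inert one followed by an active one. The active morphisms $w\to z$ over $k\colon W\to Z$ form a union of components
\[
\Mul_k(w,z)\subset\Map_{\cA}(w,z).
\]
The \emph{base change} of $h\in\Mul_k(w,z)$ along $g$ is the active part $g^*h\colon g^*w\to g^*z$ of the composite $w\to z\to g^*z$. It lies over $W\times_ZZ'\to Z'$, and here $g^*w$ abbreviates the restriction of $w$ to $W\times_ZZ'$. By uniqueness of factorizations, base change is a functor on active morphisms over $Z$. For the same reason, any commuting square with two opposite sides active and the other two inert is a base change square.

\begin{construction}\label{con:alg}
Let $\cC$ be a preoperad and $\cB=\prod_j\Span_{I_j}(\FF)$, with product functor $\pi\colon\cB\to\Span(\FF)$. Using the functor $Z\mapsto Z\times\pi(-)$, define
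\[
\Alg^\otimes_{I_1,\dots,I_n}(\cC)\subset\Span(\FF)\times_{\Fun(\cB,\Span(\FF))}\Fun(\cB,\cC)
\]
to be the full subcategory of pairs $(Z,R)$ such that $R$ sends tuples of backward maps to inert morphisms. By cancellation, this condition is preserved by pointwise transport along backward maps in $Z$. We therefore get a preoperad whose inert morphisms are detected pointwise. Its fiber over $*$ is $\Alg_{I_1,\dots,I_n}(\cC)$, and currying gives
\begin{equation}\label{eq:curry}
\Alg_K\bigl(\Alg^\otimes_{I_1,\dots,I_n}(\cC)\bigr)\simeq\Alg_{K,I_1,\dots,I_n}(\cC).
\end{equation}
\end{construction}

\subsection{Recollections on $\cT$-operads}\label{sec:operads}
This subsection is not used until \S\ref{sec:conj}. Let $\cT$ be \emph{atomic orbital}: its finite coproduct completion $\FF_\cT$ has pullbacks, and maps in $\cT$ with a section are invertible. It follows that diagonals in $\FF_\cT$ are summand inclusions. For an orbit $V\in\cT$, the slice $\FF_V=(\FF_\cT)_{/V}$ is an ordinary category with finite limits \cite[Prop.~2.5.1]{NS}.

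\subsubsection{Weak indexing categories}
A \emph{weak indexing category} is a pullback-stable subcategory $I\subset\FF_\cT$ such that a coproduct of maps lies in $I$ exactly when each summand does. We identify these with weak indexing systems \cite{Windex}. The orbits belonging to $I$ form a family $c(I)\subset\cT$. We call $I$ \emph{almost essentially unital} if $\emptyset\to V$ lies in $I$ for each orbit $V$ receiving a non-invertible map of $I$, and \emph{almost-unital} if also $c(I)=\cT$. We write $I_V\subset\FF_V$ for the maps over $V$ which lie in $I$. For a family $c$, we write $\Bor_cI\subset I$ for the maps between objects whose orbits are in $c$.

\begin{lemma}\label{lem:windex}
Let $I,J$ be almost essentially unital, and put $c=c(I)\cap c(J)$ and $L=\Bor_c(I\vee J)$. Then $L$ is almost essentially unital. For $V\in c$, the subcategories $I_V,J_V\subset\FF_V$ are inductible and generate $L_V$.
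\end{lemma}
\begin{proof}
The composites of maps $f\sqcup g$ with $f\in I$ and $g\in J$ form a weak indexing category, which is therefore $I\vee J$. Over $c$, we have $f\sqcup\id\in I$ and $\id\sqcup g\in J$. So $L$ consists of the composites of maps from $\Bor_cI$ and $\Bor_cJ$. Considering the last non-invertible factor of such a composite shows that $L$ is almost essentially unital.

For $V\in c$, the subcategory $I_V$ is wide and pullback-stable. To see that it contains the diagonal of $f\colon Y\to Z$, we may assume that $Z$ is an orbit and $f$ is not invertible. Then $\emptyset\to Z$ lies in $I$. Hence so does every summand inclusion over $Z$, including the diagonal of $f$. The same applies to $J$.
\end{proof}

\subsubsection{Operads and their tensor products}
A \emph{$\cT$-operad} is a preoperad $\cO\to\Span(\FF_\cT)$ satisfying the Segal conditions: restriction to the orbits $U$ of $Z$ induces equivalences
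\[
\cO_Z\simeq\prod_U\cO_U,\qquad\Mul_k(w,z)\simeq\prod_U\Mul_{k\times_ZU}(w|_{W\times_ZU},z|_U).
\]
Maps of $\cT$-operads are functors over $\Span(\FF_\cT)$ which preserve inert morphisms \cite{BHS,EBV}. Pullback to $\Span(\FF_V)$ defines the restriction $\Res_V$ and the $\cT$-$\infty$-category $\uOp_\cT$.

The operad $\cN_{I\infty}$ is the subcategory of $\Span(\FF_\cT)$ consisting of spans with forward leg in $I$. The \emph{arity support} $A\cO$ is the weak indexing category generated by the images of the active morphisms of $\cO$. We call $\cO$ \emph{unital} if all of its spaces of nullary operations are contractible. We call it \emph{almost essentially unital} if $\Res_V\cO$ is unital for each orbit $V$ receiving a non-invertible map of $A\cO$.

Suppose $\cT$ has a terminal object. A \emph{bifunctor} is a functor $\cO\times\cP\to\cC$ over the product of $\Span(\FF_\cT)$ which sends pairs of inert morphisms to inert morphisms. The Boardman-Vogt tensor product of \cite{EBV} corepresents the space of bifunctors:
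\[
\Map(\cO\otimes\cP,\cC)\simeq\Bifun(\cO,\cP;\cC).
\]
For general $\cT$, it is formed slice by slice, so that
\begin{equation}\label{eq:res}
\Res_V(\cO\otimes\cP)\simeq\Res_V\cO\otimes\Res_V\cP.
\end{equation}
Lemma~\ref{lem:res} checks that the first definition satisfies \eqref{eq:res}. The unit is the weak $\cN_\infty$-operad of the isomorphisms. The right adjoint of $-\otimes\cN_{I\infty}$ is written $\uCAlg_I^\otimes$. It preserves $K$-symmetric monoidal $\infty$-categories, that is, operads which are cocartesian fibrations over $\Span_K(\FF_\cT)$, when $I$ is wide \cite[\S3]{EBV}.

\begin{remark}
Parts (2) and (3) of Theorem~\ref{thm:C} are statements about $\uOp_\cT$ with a closed symmetric monoidal structure extending $\otimes$ and its unit. One is constructed in \cite[Cor.~E]{Tensor}, and our proof applies to any such structure. Theorems~\ref{thm:A} and~\ref{thm:B} do not involve it, and part (1) uses only \eqref{eq:res}. The construction just cited takes as input the idempotence of the terminal operad, which is the case $I=J=\FF$ of Theorem~\ref{thm:B}. So there is no circularity.
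\end{remark}

\subsection{$I$-fibered preoperads}\label{sec:fibered}
Let $p\colon\cA\to\Span(\FF)$ be a preoperad. Since inert morphisms are cocartesian, an active morphism $\mu\colon y\to z$ over $f\colon Y\to Z$ is $p$-cartesian if and only if
\begin{equation}\label{eq:cart}
\mu\circ-\colon\Mul_g(w,y)\longrightarrow\Mul_{fg}(w,z)
\end{equation}
is an equivalence for all $g\colon W\to Y$ and $w\in\cA_W$.

\begin{definition}
An active morphism is \emph{universally cartesian} if all of its base changes are $p$-cartesian. We call $\cA$ \emph{$I$-fibered} if each $f\colon Y\to Z$ in $I$ has a universally cartesian lift with any given target $z\in\cA_Z$.
\end{definition}

Cartesian lifts are unique, so in an $I$-fibered preoperad every cartesian lift of a map in $I$ is universally cartesian.

\begin{lemma}\label{lem:join}
The subcategory $I\vee J$ is inductible. A preoperad which is $I$-fibered and $J$-fibered is $I\vee J$-fibered.
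\end{lemma}
\begin{proof}
The diagonal of a composite $gf$ is the diagonal of $f$ followed by a base change of the diagonal of $g$. This gives the first claim. The second holds because universally cartesian morphisms compose.
\end{proof}

\subsection{Localizations of span categories}\label{sec:loc}
\begin{lemma}\label{lem:loc}
Let $q\colon\cX\to\cY$ be a map of adequate triples such that
\begin{enumerate}[label=(\alph*)]
\item $q\colon\cX^f\to\cY^f$ is a right fibration, and
\item $q\colon\cX^b\to\cY^b$ has a fully faithful left adjoint $\sigma$.
\end{enumerate}
Then $\Span(q)$ is the localization at the counit maps $\sigma qx\to x$, regarded as backward morphisms. The same holds with ``forward'' and ``backward'' exchanged.
\end{lemma}
\begin{proof}
Write $q$ also for $\Span(q)$. Let $D\colon\Span(\cX)\to\cE$ invert the counits. We compute its right Kan extension at $y\in\cY$. The objects of the comma category $\cJ=y\downarrow q$ are pairs $(x,\ y\leftarrow r\to qx)$. Let $\cJ_0$ be the full subcategory on the pairs $(x_0,\ y\leftarrow qx_0)$ whose span is backward.

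A morphism from $(x_0,\ y\leftarrow qx_0)$ to $(x,\ y\leftarrow r\to qx)$ is a span $x_0\leftarrow t\to x$ with an isomorphism $qt\cong r$ over $y$ and $qx$. By (a), $t\to x$ is the unique forward lift $\tilde r\to x$ of $r\to qx$. So such a morphism is just a backward map $\tilde r\to x_0$ over $y$. This shows that the inclusion $\cJ_0\subset\cJ$ has a right adjoint, given by $\tilde r$, and that
\[
\cJ_0\simeq\bigl(\cX^b\times_{\cY^b}\cY^b_{/y}\bigr)^{\op}.
\]
By (b), the projection $\cJ_0\to(\cY^b_{/y})^{\op}$ has a right adjoint induced by $\sigma$. Since $D$ inverts the counits, $D|_{\cJ_0}$ is the restriction of $D\sigma$ along this projection. Restricting along our two left adjoints, we obtain
\[
\lim_{\cJ}D\simeq\lim_{\cJ_0}D\simeq\lim_{(\cY^b_{/y})^{\op}}D\sigma\simeq D(\sigma y),
\]
where the last limit exists because $\id_y$ is initial in its indexing category.

Thus $q_*D$ exists. The counit $(q_*D)(qx)\to D(x)$ is an equivalence, because its composite with the equivalence $D(x)\to D(\sigma qx)$ is the one just displayed. For any $D'\colon\Span(\cY)\to\cE$, the functor $q^*D'$ inverts the counits. The unit $D'\to q_*q^*D'$ is then an equivalence by the triangle identity and essential surjectivity of $q$. So $q^*$ is an equivalence onto the functors which invert the counits. The last assertion follows by taking opposite categories.
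\end{proof}

\section{Interchanging commutative algebras}
We carry out step (I) in \S\ref{sec:EH} and step (III) in \S\ref{sec:unique}. In \S\ref{sec:conj} we combine them to prove Theorems~\ref{thm:B} and~\ref{thm:C}.

\subsection{The Eckmann-Hilton argument}\label{sec:EH}
An \emph{$I$-action} on a preoperad $\cA$ is a functor
\[
\Span_I(\FF)\times\cA\to\cA,\qquad(X,w)\mapsto X\cdot w,
\]
over the product of $\Span(\FF)$, such that $*\cdot-$ is equivalent to the identity over $\Span(\FF)$, and such that pairs of a backward map and an inert morphism are sent to inert morphisms. No associativity is required.

\begin{proposition}\label{prop:EH}
A preoperad with an $I$-action is $I$-fibered.
\end{proposition}
\begin{proof}
Call a morphism a \emph{multiplication} if it is a base change of $\phi\cdot w\colon X\cdot w\to X'\cdot w$ for some $\phi\colon X\to X'$ in $I$ and $w\in\cA_W$. These are closed under base change. It thus suffices to show that there are enough of them and that they are cartesian.

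The action sends a pair of base change squares to a base change square. Applied to the backward map $*\leftarrow X$, this identifies $X\cdot-$ with base change along a projection. So for $f\colon Y\to Z$ in $I$ and $z\in\cA_Z$, the base change of $f\cdot z$ along the diagonal $Z\to Z\times Z$ is a multiplication
\[
\mu_f\colon f^*z\to z
\]
over $f$, functorially in $z$. Up to equivalence, it is the only multiplication over $f$ with target $z$. Indeed, the base change of $\phi\cdot w$ along $(b,c)\colon Z\to X'\times W$ is also the base change of $b^*\phi\cdot c^*w$ along the diagonal. We may therefore leave targets implicit. Two rules hold.
\begin{enumerate}[label=(\roman*)]
\item The morphism $\mu_{\id}$ is an equivalence, and $\mu_{fg}\simeq\mu_f\circ\mu_g$ for $f,g\in I$.
\item For $h\in\Mul_k(w,z)$, we have $\mu_f\circ f^*h\simeq h\circ\mu_{f'}$ naturally in $h$, where $f'$ is the base change of $f$ along $k$.
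\end{enumerate}
For (i), take the base change along the diagonal of the composite $(f\cdot z)\circ(g\cdot z)$. For (ii), do the same to the commuting square which the action assigns to the pair $(f,h)$.

We now check \eqref{eq:cart} for $\mu_f$. Fix $g\colon W\to Y$ and $w\in\cA_W$. The graph $\Gamma\colon W\to W\times_ZY$ of $g$ is a base change of the diagonal $\delta\colon Y\to Y\times_ZY$, so it lies in $I$. Using the multiplication $\mu_\Gamma\colon w\to f^*w$, define
\[
\Theta\colon\Mul_{fg}(w,z)\to\Mul_g(w,f^*z),\qquad\Theta(h)=f^*h\circ\mu_\Gamma.
\]
Apply (ii) first to $f$ and $h$, and then to $\delta$ and $f^*\ell$, where $\ell\in\Mul_g(w,f^*z)$. Since $\delta^*f^*\ell\simeq\ell$, we get
\begin{align*}
\mu_f\circ\Theta(h)&=\mu_f\circ f^*h\circ\mu_\Gamma\simeq h\circ(\mu_{\pr_W}\circ\mu_\Gamma),\\
\Theta(\mu_f\circ\ell)&\simeq f^*\mu_f\circ f^*\ell\circ\mu_\Gamma\simeq(f^*\mu_f\circ\mu_\delta)\circ\ell,
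\end{align*}
naturally in $h$ and $\ell$. Each parenthesized term is a composite of multiplications lying over an identity map, so it is an equivalence by (i). Both composites of $\Theta$ with $\mu_f\circ-$ are therefore equivalences, and hence so is $\mu_f\circ-$.
\end{proof}

\begin{corollary}\label{cor:fibered}
For every preoperad $\cC$, the preoperad $\Alg^\otimes_{I_1,\dots,I_n}(\cC)$ is $I_1\vee\dots\vee I_n$-fibered.
\end{corollary}
\begin{proof}
Multiplication in the $j$th variable defines an $I_j$-action:
\[
X\cdot(Z,R)=\bigl(X\times Z,\ R(\dots,X\times-,\dots)\bigr).
\]
Now apply Proposition~\ref{prop:EH} and Lemma~\ref{lem:join}.
\end{proof}

\subsection{Algebras in a $K$-fibered preoperad}\label{sec:unique}
We first add the auxiliary data described in the introduction.

\begin{construction}
Let $\cX_0=\FF$, with all maps backward and the maps of $K$ forward. We define two further triples, whose morphisms are maps of diagrams in $\FF$.
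\begin{itemize}
\item The objects of $\cX_1$ are the maps $S\to V$ in $K$. A morphism $(S',V')\to(S,V)$ is backward if $S'\to S\times_VV'$ is monic. It is forward if $V'\to V$ is invertible.
\item The objects of $\cX_2$ are the diagrams $S\hookrightarrow\overline S\to V$ in $K$ whose first map is monic. A morphism $(S',\overline S',V')\to(S,\overline S,V)$ is backward if $\overline S'\to\overline S\times_VV'$ is invertible. It is forward if $V'\to V$ and $S'\to S\times_{\overline S}\overline S'$ are invertible.
\end{itemize}
By left cancellability, the components of a forward morphism lie in $K$. Pullbacks of backward morphisms along forward morphisms are formed termwise. The defining conditions persist because monomorphisms, isomorphisms, and maps of $K$ are stable under base change. So these triples are adequate.

Forgetting $\overline S$ and then $V$ gives maps of triples
\[
\cX_2\xrightarrow{\ q_2\ }\cX_1\xrightarrow{\ q_1\ }\cX_0.
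\]
Here $q_2$ preserves backward morphisms because $S'\to S\times_VV'$ is a first factor of the monomorphism $S'\to\overline S'\cong\overline S\times_VV'$.
\end{construction}

\begin{lemma}\label{lem:two}
The functor $\Span(q_1)$ is the localization at the backward morphisms $(S,S)\to(S,V)$. The functor $\Span(q_2)$ is the localization at the forward morphisms $(S,S,V)\to(S,\overline S,V)$.
\end{lemma}
\begin{proof}
We apply the two forms of Lemma~\ref{lem:loc}.

For $q_1$, a map $S'\to S$ in $K$ has the unique forward lift $(S',V)\to(S,V)$, which gives (a). Every map $T\to S$ underlies a unique backward morphism $(T,T)\to(S,V)$, since the graph $T\to S\times_VT$ is monic. Thus $T\mapsto(T,T)$ is a fully faithful left adjoint on backward maps, which gives (b).

For $q_2$, a backward morphism $(S',V')\to(S,V)$ has the unique backward lift
\[
(S',\overline S\times_VV',V')\to(S,\overline S,V).
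\]
The map $S'\to\overline S\times_VV'$ is a composite of monomorphisms, and it lies in $K$ by left cancellability. Every forward morphism $(T,V)\to(S,V)$ underlies a unique forward morphism $(T,T,V)\to(S,\overline S,V)$, since $S\times_{\overline S}T=T$ when $S\to\overline S$ is monic. Thus $(T,V)\mapsto(T,T,V)$ is a fully faithful left adjoint on forward maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $s,\overline s,v\colon\Span(\cX_2)\to\Span_K(\FF)$ be the functors selecting $S$, $\overline S$, and $V$. The definition of $\cX_2$ is arranged so that Observation~\ref{obs:nat} applies to each of the maps $S\to\overline S\to V\to*$. We get transformations
\[
\mathrm{const}_*\overset{\alpha}{\Longrightarrow}v\overset{\beta}{\Longleftarrow}\overline s\overset{\gamma}{\Longrightarrow}s,
\]
where $\alpha$ and $\gamma$ have backward components and $\beta$ has forward components in $K$. Functorially in $x\in\cA_*$, define lifts of $v$, $\overline s$, and $s$ to $\cA$ by
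\[
x_v=\alpha_!(\mathrm{const}_x),\qquad x_{\overline s}=\beta^!x_v,\qquad x_s=\gamma_!x_{\overline s}.
\]

We claim that each of the three sends backward morphisms to inert morphisms and forward morphisms to cartesian morphisms.
\begin{itemize}
\item By cancellation, $x_v$ sends every morphism to an inert one. The images of forward morphisms lie over isomorphisms, so they are equivalences.
\item By cancellation, $x_{\overline s}$ sends forward morphisms to cartesian ones. Let $n\to n'$ be a backward morphism of $\Span(\cX_2)$. Factor its image as an inert morphism $x_{\overline s}(n)\to y$ followed by a morphism $y\to x_{\overline s}(n')$ in a fiber. The composite $y\to x_v(n')$ is a base change of $x_{\overline s}(n)\to x_v(n)$, so it is cartesian. Since $x_{\overline s}(n')\to x_v(n')$ is cartesian too, $y\to x_{\overline s}(n')$ is an equivalence.
\item By cancellation, $x_s$ sends backward morphisms to inert ones. Its value on a forward morphism is a base change of the value of $x_{\overline s}$, so it is cartesian.
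\end{itemize}

A cartesian or inert morphism over an identity is an equivalence. So by Lemma~\ref{lem:two}, $x_s$ descends along $\Span(q_2)$. Backward morphisms lift along $q_2$, so the descended functor still sends them to inert morphisms. It therefore descends along $\Span(q_1)$ as well, and backward morphisms again lift along $q_1$. Restriction along a localization is fully faithful, so the result lies over $\Span(\FF)$ and depends functorially on $x$. We have constructed
\[
\Psi\colon\cA_*\to\Alg_K(\cA),\qquad\Psi(x)\circ s\simeq x_s.
\]
At the object $(*,*,*)$, the transformations $\alpha,\beta,\gamma$ are identities. Hence $\ev_*\circ\Psi\simeq\id$.

Conversely, let $R\in\Alg_K(\cA)$ and put $x=R(*)$. The transformations $R\alpha$ and $R\gamma$ are pointwise inert, so $Rv\simeq x_v$ and $Rs\simeq\gamma_!(R\overline s)$. The transformation $R\beta$ factors uniquely through a map $R\overline s\to\beta^!x_v$. Applying $\gamma_!$ gives a map $Rs\to x_s$, natural in $R$. It descends to a natural map $R\to\Psi(R(*))$ which is the identity at $*$. Both sides preserve inert morphisms, and every object receives a backward map from $*$. So this map is an equivalence, and $\Psi\circ\ev_*\simeq\id$.
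\end{proof}

\subsection{Proof of the conjecture}\label{sec:conj}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $K=I\vee J$. Consider the functors which set one variable equal to $*$:
\[
\Alg_K(\cC)\longleftarrow\Alg_{K,I}(\cC)\longleftarrow\Alg_{K,I,J}(\cC)\longrightarrow\Alg_{I,J}(\cC).
\]
By \eqref{eq:curry}, they are the functors $\ev_*$ for $I$-algebras in $\Alg^\otimes_K(\cC)$, for $J$-algebras in $\Alg^\otimes_{K,I}(\cC)$, and for $K$-algebras in $\Alg^\otimes_{I,J}(\cC)$. These three preoperads are $K$-fibered by Corollary~\ref{cor:fibered}, and hence also $I$-fibered and $J$-fibered. So all three functors are equivalences by Theorem~\ref{thm:A}.

Precomposition with the triple product is a section $\Alg_K(\cC)\to\Alg_{K,I,J}(\cC)$ of the leftward composite, so it is an equivalence. Its composite with the rightward functor is the functor in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
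The structure functor of $\cN_{I\infty}$ is the inclusion of a subcategory. Hence $\Map(\cO,\cN_{I\infty})$ is contractible if $A\cO\subset I$ and empty otherwise.

(1) Let $c$ and $L$ be as in Lemma~\ref{lem:windex}. Over any orbit $V$, the product of a map in $I_V$ with a map in $J_V$ is a composite of base changes of the two, between objects whose orbits lie in $c$. So it lies in $L_V$. By \eqref{eq:res}, the arity support of $\cN_{I\infty}\otimes\cN_{J\infty}$ is contained in $L$, and there is a unique map
\[
\varphi\colon\cN_{I\infty}\otimes\cN_{J\infty}\to\cN_{L\infty}.
\]
In particular, neither side has objects over an orbit outside $c$. By the Segal conditions, it suffices to show that $\Res_V\varphi$ is an equivalence for $V\in c$. For an operad $\cC$ over $\cT_{/V}$, precomposition with $\Res_V\varphi$ is the map of cores induced by
\[
\Alg_{L_V}(\cC)\to\Alg_{I_V,J_V}(\cC).
\]
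This is an equivalence by Lemma~\ref{lem:windex} and Theorem~\ref{thm:B}. We conclude by Yoneda's lemma.

(2) The description of mapping spaces above, together with $A\cN_{I\infty}=I$, shows that $\cN_{(-)\infty}$ is a fully faithful right adjoint to $A$. Both functors commute with restriction and preserve almost essential unitality. They therefore form a $\cT$-adjunction between the stated subcategories. The image of $\cN_{(-)\infty}$ contains the unit. It is closed under tensor products by Lemma~\ref{lem:windex} and part (1), applied to each $\cT_{/V}$. Hence it is a symmetric monoidal full $\cT$-subcategory of $\uOp_\cT$, and so of $\uOp_\cT^{\aEuni}$ (see Lemma~\ref{lem:unital}). This makes $\cN_{(-)\infty}$ symmetric monoidal, with the Borelified join as the product on its source.

(3) Here $L=I\vee J$. Passing to right adjoints in the equivalence
\[
(-\otimes\cN_{I\infty})\otimes\cN_{J\infty}\simeq-\otimes\cN_{I\vee J\infty}
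\]
gives the desired natural equivalence of $\cT$-operads. Both sides are cocartesian fibrations over $\Span_{I\vee J}(\FF_\cT)$, and an equivalence over the base preserves cocartesian morphisms. So it is $I\vee J$-symmetric monoidal.
\end{proof}

\begin{remark}
Inductibility is strictly weaker than almost-unitality. Let $G=C_2$, and let $I$ consist of the maps of finite $G$-sets which are bijective on fixed points. This is an inductible weak indexing category. It contains $*\sqcup C_2\to*$ but not $\emptyset\to*$, so it is not almost essentially unital. Nevertheless, Theorem~\ref{thm:B} gives $\cN_{I\infty}\otimes\cN_{I\infty}\simeq\cN_{I\infty}$.

The ``only if'' clause of \cite[Cor.~D]{Tensor} therefore fails for this $I$. The argument given for it does not account for arities such as $*\sqcup C_2$, where only some of the orbits admit a unit. That clause is not part of Theorem~\ref{thm:C}.
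\end{remark}

\appendix
\section{Technicalities on the tensor product}
For completeness, we verify two facts about the setting of Theorem~\ref{thm:C}. Neither is needed for the Blumberg-Hill conjecture or for Theorem~\ref{thm:B}.

\begin{lemma}\label{lem:res}
If $\cT$ has a terminal object, the tensor product defined by bifunctors satisfies \eqref{eq:res}.
\end{lemma}
\begin{proof}
Let $u\colon\Span(\FF_V)\to\Span(\FF_\cT)$ be the forgetful functor and let $r=V\times-$ go the other way, so that $\Res_V=u^*$. Both functors preserve disjoint unions, so $u^*$ and $r^*$ preserve operads.

By Observation~\ref{obs:nat}, the projections $V\times X\to X$ and the graphs $Y\to V\times Y$ give backward transformations $\id\Rightarrow ur$ and $ru\Rightarrow\id$, and these satisfy the triangle identities. Cocartesian transport along them gives the unit and counit of an adjunction $u^*\dashv r^*$ on preoperads. The same argument applies to $\FF_\cT\times\FF_\cT$ and its object $(V,V)$. Since $r$ preserves products, we get
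\[
\Map(u^*(\cO\otimes\cP),\cD)\simeq\Bifun(\cO,\cP;r^*\cD)\simeq\Bifun(u^*\cO,u^*\cP;\cD)
\]
naturally in the $\cT_{/V}$-operad $\cD$.
\end{proof}

\begin{lemma}\label{lem:unital}
Almost essentially unital $\cT$-operads are closed under tensor products.
\end{lemma}
\begin{proof}
Let $\cO,\cP$ be almost essentially unital and put $\cQ=\cO\otimes\cP$. Suppose the orbit $V$ receives a non-invertible map of $A\cQ$. By part (1) of Theorem~\ref{thm:C} we have $A\cQ\subset A\cO\vee A\cP$, so $V$ receives such a map from one of the factors, say $A\cO$. After restricting to $V$, it suffices to show that $\cQ$ is unital when $\cO$ is unital and $\cT$ has a terminal object.

Let $E$ be the inductible subcategory of summand inclusions. By the Segal conditions, an operad is unital exactly when it is $E$-fibered. The internal hom $\Alg^\otimes_\cO(\cD)$ is given by Construction~\ref{con:alg} with $\cB=\cO$: this represents bifunctors, and it satisfies the Segal conditions because they hold pointwise.

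Its object over $\emptyset$ is the constant functor at the object $\emptyset$ of $\cD$. As $\cO$ is unital, $\emptyset$ is initial in $\cO$. So the space of nullary operations into $(Z,R)$ is $\Map_\cD(\emptyset,R(\emptyset))\simeq*$. Thus $\Alg^\otimes_\cQ(\cQ)\simeq\Alg^\otimes_\cO\Alg^\otimes_\cP(\cQ)$ is $E$-fibered. By Theorem~\ref{thm:A}, its object $\id_\cQ$ lifts to an $E$-algebra, that is, to an $E$-action on $\cQ$. Proposition~\ref{prop:EH} then shows that $\cQ$ is unital.
\end{proof}

\end{document}
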